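\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lv}{\mathcal{O}}
\newcommand{\ttq}{\mathtt{q}}
\newcommand{\ttz}{\mathtt{z}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The countable posets of hyperbolic structures}
\author{Claude}
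\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which countable posets occur as the poset $\Hyp(G)$ of cobounded actions of a group $G$ on hyperbolic spaces. Apart from a single point, they are exactly the posets obtained by gluing two countable join semilattices along their smallest elements, adding countably many isolated points, and placing one more point below everything. If there are finitely many isolated points, then $G$ can be taken finitely generated. In particular we obtain the complete list of finite posets of hyperbolic structures, and every finite lattice appears in it. It also follows that the poset of confining subsets of a finitely generated group need not be a lattice, which answers a question of Balasubramanya, Fournier-Facio and Zaremsky. The realizing groups are built from groups of units of monoid rings over tensor powers of a Leavitt algebra.
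\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Abbott, Balasubramanya and Osin \cite{ABO} organized the cobounded actions of a group $G$ on hyperbolic spaces into a poset $\Hyp(G)$, the \emph{poset of hyperbolic structures}. One action lies above another if it maps to it by a coarsely equivariant, coarsely Lipschitz map. Two basic problems arise: to compute $\Hyp(G)$ for a given group, and to decide which posets can be the answer.

Most of the work so far concerns the first problem. For an acylindrically hyperbolic group the poset is enormous, while there are finitely generated groups with any prescribed finite number of general type structures and no other non-elliptic ones \cite{ABO}. For $(\Z/n\Z)\wr\Z$ one finds two copies of the subgroup lattice of $\Z/n\Z$ \cite{Bal}, and for $BS(1,n)$ a Boolean lattice together with one action on the hyperbolic plane \cite{AR}. Many further solvable groups are treated in \cite{ABR,ABR2}, and groups acting on horocyclic products in \cite{Cap}. For Thompson's group $F$, Balasubramanya, Fournier-Facio and Zaremsky \cite{BFZ} found that the quasi-parabolic structures form two very large isomorphic pieces. They also found a general constraint: for groups of the form $N\rtimes\Z^n$, the confining subsets attached to a character always form a join semilattice. They asked whether more is true, namely whether they form a lattice \cite[Question 11.1]{BFZ}.

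\medskip

In this paper we solve the second problem for countable posets. Throughout, ``countable'' includes finite, and a \emph{semilattice} is a poset with a smallest element in which any two elements have a least upper bound. Given semilattices $L_+,L_-$ and a cardinal $\kappa\ge 0$, we form a poset $\Y(L_+,L_-,\kappa)$ as follows. Identify the smallest elements of $L_+$ and $L_-$, add $\kappa$ points comparable to nothing else, and finally adjoin a new smallest element. See Figure~\ref{fig}.

\begin{thmA}[Classification]\label{thm:main}
A countable poset with more than one element is isomorphic to $\Hyp(G)$ for some group $G$ if and only if it is isomorphic to $\Y(L_+,L_-,\kappa)$ for some countable semilattices $L_+,L_-$ and some $\kappa\le\aleph_0$.
\end{thmA}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[line width=0.8pt]
\draw (0,0) to[out=170,in=-90] (-2.4,2) to[out=0,in=100] (0,0);
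\draw (0,0) to[out=10,in=-90] (2.4,2) to[out=180,in=80] (0,0);
\node at (-1.25,1.05) {$L_+$};
\node at (1.25,1.05) {$L_-$};
\draw (0,0) -- (2.5,-1.5) -- (3.5,0) (2.5,-1.5) -- (5.5,0);
\foreach \p in {(0,0),(2.5,-1.5),(3.5,0),(5.5,0)} \filldraw \p circle (2.5pt);
\node at (4.5,0) {$\cdots$};
\node at (4.5,0.6) {$\kappa$ points};
\end{tikzpicture}
\caption{The poset $\Y(L_+,L_-,\kappa)$.}
\label{fig}
\end{figure}

The two directions of Theorem~\ref{thm:main} have more precise forms. An \emph{atom} of $\Hyp(G)$ is a minimal non-elliptic structure.

\begin{thmA}[Global structure]\label{thm:global}
Let $G$ be a group with $|\Hyp(G)|<2^{\aleph_0}$.
\begin{enumerate}
\item Every general type structure and every non-oriented lineal structure is both an atom and a maximal element.
\item There is at most one oriented lineal structure. If there is none, there are no quasi-parabolic structures.
\item If there is one, then together with the quasi-parabolic structures it forms two semilattices. These share their smallest element, which is the lineal structure, and are otherwise incomparable.
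\end{enumerate}
\end{thmA}

\begin{thmA}[Realization]\label{thm:realize}
Let $L_+,L_-$ be countable semilattices and let $\kappa\le\aleph_0$. There is a countable group $G=N\rtimes\langle t\rangle$ with $\Hyp(G)\cong\Y(L_+,L_-,\kappa)$, whose posets of $t$-confining and $t^{-1}$-confining subsets are $L_+$ and $L_-$. If $\kappa$ is finite, then $G$ is finitely generated.
\end{thmA}

Theorem~\ref{thm:realize} is the main work. In the finite case we get the following.

\begin{corA}[Finite posets]\label{cor:finite}
The finite posets of hyperbolic structures are the one-point poset and the posets $\Y(L_+,L_-,\kappa)$ with $L_\pm$ finite lattices and $\kappa$ finite. Each is realized by a finitely generated group all of whose quasi-parabolic structures are represented by actions on trees.
\end{corA}

Thus a finitely generated group can have any finite number of quasi-parabolic structures, and the non-elliptic structures can form any finite lattice, modular or not. They can also form a chain isomorphic to $\mathbb{N}$, or to $\mathbb{Q}_{\ge 0}$. For confining subsets, the constraint found in \cite{BFZ} turns out to be the only one in the countable case.

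\begin{corA}[Confining subsets]\label{cor:conf}
A countable poset is the poset of $t$-confining subsets of a finitely generated group $N\rtimes\langle t\rangle$ if and only if it is a semilattice. In particular this poset need not be a lattice, so \cite[Question 11.1]{BFZ} has a negative answer.
\end{corA}

The results say nothing about which uncountable posets occur, and we make no claim that our groups are finitely presented; see Section~\ref{sec:questions}.

\medskip

Let us describe the construction. It is easy to produce groups with many prescribed actions, and the difficulty is to exclude all others. Our starting point is an observation that drives the analysis of $F$ in \cite{BFZ}: every confining subset contains the centralizer of $t$. We arrange for this centralizer to be so large that, with its help, a given element of $N$ produces in boundedly many multiplications everything that the prescribed actions allow it to produce. We first achieve this in a monoid, where a rewriting system does the job. We then pass to a ring, and finally to its group of units. When $L_\pm$ is infinite, unwanted structures could still appear as limits of the prescribed ones. We prevent this by letting the prescribed structures satisfy worse and worse triangle inequalities, so that any one confining subset can detect only finitely many of them.

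Several ingredients are borrowed. Forcing a closure system by adding one operation for each implication goes back to Birkhoff and Frink \cite{BiF}. Our length function on words is modelled on the Horton--Strahler number of a tree. The passage from rings to groups uses the Whitehead lemma and an Eilenberg swindle, and permuting infinitely many tensor factors by a highly transitive group imitates the twisted Brin--Thompson groups of \cite{BZ}. In Theorem~\ref{thm:global}, the treatment of general type actions rests on Bestvina--Fujiwara \cite{BF} and is close to arguments of \cite{ABO} and of Osin--Oyakawa \cite{OO}, who proved a dichotomy for the complexity of classifying such actions. The statement about joins extends \cite[Proposition 2.9]{BFZ} to pseudocharacters.

\subsection*{Outline}
Section~\ref{sec:actions} collects the background, and Section~\ref{sec:global} proves Theorem~\ref{thm:global}. We build the monoid in Section~\ref{sec:monoid} and the groups in Section~\ref{sec:groups}, where we also reduce their hyperbolic structures to confining subsets. These are classified in Section~\ref{sec:confining}, which completes the proofs. Section~\ref{sec:questions} lists some questions.

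\section{Hyperbolic actions}\label{sec:actions}

For generating sets $A,B$ of $G$, write $A\preceq B$ if $B$ is bounded in the word length $|\cdot|_A$. A \emph{hyperbolic structure} is an equivalence class $[A]$, for the induced equivalence relation, such that $\Cay(G,A)$ is hyperbolic. These classes form the poset $(\Hyp(G),\preccurlyeq)$. Equivalently, they are the classes of cobounded actions on geodesic hyperbolic spaces \cite[Section 3]{ABO}. The smallest element is the \emph{elliptic} structure $[G]$. An element that is loxodromic for a structure is loxodromic for every larger one. We write $g^f=f^{-1}gf$.

\begin{cit}[{see \cite[Section 3]{CCMT} and \cite[Section 4]{ABO}}]\label{cit:types}
An action on a hyperbolic space without loxodromic elements has either bounded orbits or exactly one limit point. A cobounded action with unbounded orbits has a loxodromic element, and it is of exactly one of the following types: \emph{lineal} (two limit points), \emph{quasi-parabolic} (infinitely many limit points, one of which is fixed), or \emph{general type} (there are infinitely many pairwise independent loxodromic elements).
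\end{cit}

A lineal action is \emph{oriented} if both limit points are fixed. A \emph{pseudocharacter} is a homogeneous quasimorphism $G\to\mathbb{R}$. Pseudocharacters are invariant under conjugation and additive on commuting elements.

\begin{cit}[{\cite[Section 4.1]{Man}, \cite[Section 3]{CCMT}}]\label{cit:busemann}
Let $G$ act on a hyperbolic space with base point $o$, fixing a boundary point $\xi$, and let $x_n\to\xi$. There is a pseudocharacter $p$, the \emph{Busemann pseudocharacter}, and a constant $C$ such that for each $g\in G$ and all large $n$,
\[|d(o,x_n)-d(go,x_n)-p(g)|\le C.\]
We have $p(g)\neq0$ if and only if $g$ is loxodromic. If $\xi$ is the attracting point of $g$, then $p(g)$ is the stable translation length of $g$.
\end{cit}

\begin{cit}[{\cite[Lemma 4.15 and Theorem 4.22]{ABO}}]\label{cit:lineal}
Each non-zero pseudocharacter $p$ defines an oriented lineal structure $[p]$, whose word length is comparable to $|p|$ up to multiplicative and additive constants. Every oriented lineal structure arises in this way, and $[p]=[p']$ if and only if $p$ and $p'$ are proportional.
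\end{cit}

For loxodromic elements, write $f\sim g$ if arbitrarily long segments of a quasi-axis of $f$ can be translated by elements of $G$, preserving orientation, into a fixed neighborhood of a quasi-axis of $g$. This is an equivalence relation \cite{BF}.

\begin{cit}[{\cite[Theorem 1]{BF}}]\label{cit:BF}
If an action of $G$ on a hyperbolic graph has independent loxodromic elements $f\not\sim g$, then the space of pseudocharacters of $G$ is infinite-dimensional.
\end{cit}

Now let $G=N\rtimes\langle t\rangle$ with $t$ of infinite order, and let $\tau\in\{t,t^{-1}\}$. A symmetric subset $Q\subseteq N$ is \emph{$\tau$-confining} if $Q^\tau\subseteq Q$, every $g\in N$ satisfies $g^{\tau^n}\in Q$ for some $n\ge0$, and $(Q\cdot Q)^{\tau^K}\subseteq Q$ for some $K\ge0$.

\begin{cit}[{\cite[Theorem 4.1]{CCMT}, \cite[Theorems 1.1 and 3.17]{ABR}, \cite[Corollary 2.8]{BFZ}}]\label{cit:confining}
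If $Q$ is $\tau$-confining, then $[Q\cup\{t^{\pm1}\}]\in\Hyp(G)$. The structures obtained in this way are exactly those in which $G$ fixes a boundary point whose Busemann pseudocharacter vanishes on $N$ and is positive on $\tau$. The structure of $Q_1$ lies below that of $Q_2$ if and only if $Q_2^{\tau^n}\subseteq Q_1$ for some $n\ge 0$.
\end{cit}

We denote this subposet of $\Hyp(G)$ by $\Conf_\tau(G)$, and call it the \emph{poset of $\tau$-confining subsets}. Its smallest element is the lineal structure given by $Q=N$.

\section{Global structure of small posets}\label{sec:global}

In this section we prove Theorem~\ref{thm:global}. We assume throughout that $|\Hyp(G)|<2^{\aleph_0}$. By Citation~\ref{cit:lineal}, the space of pseudocharacters of $G$ then has dimension at most $1$.

\begin{proposition}\label{prop:atoms}
Lineal structures and general type structures are atoms.
\end{proposition}

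\begin{proof}
Let $[A]$ be such a structure, and let $[B]\preccurlyeq[A]$ be non-elliptic. Choose $g$ loxodromic for $B$, hence for $A$. It suffices to show that every $w\in G$ can be written as $w=ug^nu'$ with $|u|_A$ and $|u'|_A$ uniformly bounded. Indeed, $|n|$ is then bounded linearly in $|w|_B$, so $B$ is bounded in $|\cdot|_A$. In the lineal case the claim is clear, since $\langle g\rangle$ is coarsely dense.

In the general type case we work in the $\delta$-hyperbolic graph $\Cay(G,A)$, with Gromov products based at $1$. Taking high powers of independent loxodromic elements, we find a constant $C$ and elements $f_1,f_2,f_3$, as long as we like compared to $C$ and $\delta$, with $(f_i\cdot f_j)\le C$ and $(f_i^{-1}\cdot f_j^{-1})\le C$ for $i\ne j$. For any $w$, each of the inequalities $(w^{-1}\cdot f_i)\le C+\delta$ and $(w\cdot f_i^{-1})\le C+\delta$ fails for at most one $i$, so both hold for some $i$. Put $f=wf_i$. We may assume that $w$ is long. Then the broken geodesic through $\dots,1,w,f,fw,f^2,\dots$ is a quasi-geodesic with uniform constants. So $f$ is loxodromic, and $1$ and $w$ are uniformly close to the geodesics $[f^{-n},f^n]$, $n\ge1$.

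Some loxodromic element is independent of both $f$ and $g$, so $f\sim g$ by Citation~\ref{cit:BF}. Hence for every $n$ there is $v\in G$ taking $f^{-n}$ and $f^n$ into a neighborhood of $\langle g\rangle$ whose radius does not depend on $n$. For large $n$, thinness of quadrilaterals and quasiconvexity of $\langle g\rangle$ show that $v$ and $vw$ lie within a distance of $\langle g\rangle$ that does not depend on $w$. This proves the claim.
\end{proof}

For $t\in G$, let $\Hyp_t(G)$ be the set of structures in which $t$ is loxodromic and $G$ fixes its attracting point.

\begin{lemma}\label{lem:down}
If $[B]\in\Hyp_t(G)$ and $[A]\preccurlyeq[B]$ is non-elliptic, then $[A]\in\Hyp_t(G)$.
\end{lemma}

\begin{proof}
Let $f$ be loxodromic for $A$, hence for $B$. Up to inverting $f$, the rays $(f^n)_{n\ge0}$ and $(t^n)_{n\ge0}$ are asymptotic in $\Cay(G,B)$. So $f^n$ stays boundedly close to $t^{k(n)}$ for some $k(n)=O(n)$. This remains true in $\Cay(G,A)$, so $t$ is loxodromic there. Likewise the rays $(gt^n)_{n\ge0}$ and $(t^n)_{n\ge0}$ are at finite Hausdorff distance for $B$, hence for $A$, for every $g\in G$.
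\end{proof}

\begin{proposition}\label{prop:join}
Any two elements of $\Hyp_t(G)$ have a least upper bound in $\Hyp_t(G)$.
\end{proposition}

\begin{proof}
Let $d_1,d_2$ be the two word metrics, rescaled so that $t$ has stable translation length $1$. The two Busemann pseudocharacters are proportional and take the value $1$ on $t$, so they are equal, say to $p$. All errors $O(1)$ below are uniform. Put
\[\mu_i(g,f)=\tfrac12\big(d_i(g,f)+p(g)+p(f)\big).\]
By Citation~\ref{cit:busemann}, for large $n$ the Gromov product of $g$ and $f$ based at $t^n$ equals $d_i(1,t^n)-\mu_i(g,f)+O(1)$. Hyperbolicity therefore gives
\begin{equation}\label{eq:ultra}
\mu_i(g,g')\le\max\{\mu_i(g,f),\mu_i(f,g')\}+O(1).
\end{equation}
Let $d=\max\{d_1,d_2\}$ and $\mu=\max\{\mu_1,\mu_2\}$, so that $d(g,f)=2\mu(g,f)-p(g)-p(f)$. Then $\mu$ also satisfies \eqref{eq:ultra}. As usual, this yields
\[\mu(g,g')+\mu(f,f')\le\max\{\mu(g,f)+\mu(g',f'),\ \mu(g,f')+\mu(g',f)\}+O(1).\]
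The terms involving $p$ cancel, so $d$ satisfies the four-point hyperbolicity condition.

Given $g,f\in G$, we have $\mu(g,f)\ge\max\{p(g),p(f)\}-O(1)$. So there are integers $a,b\ge0$ such that $p(g)+a$ and $p(f)+b$ both equal $\mu(g,f)+O(1)$, and then $a+b=d(g,f)+O(1)$. Since $d_i(1,t^n)=n+O(1)$ for $n\geq 0$, we have $\mu(g,gt^a)=p(g)+a+O(1)$, and similarly for $f$. Two applications of \eqref{eq:ultra} give $\mu(gt^a,ft^b)\le\mu(g,f)+O(1)$, that is, $d(gt^a,ft^b)=O(1)$. Thus
\[g,\ gt,\ \dots,\ gt^a,\ ft^b,\ \dots,\ ft,\ f\]
is a chain of $d(g,f)+O(1)$ steps of bounded $d$-length. It follows that a large $d$-ball $A$ about $1$ generates $G$, and that its word metric is quasi-isometric to $d$.

The space $(G,d)$ embeds isometrically in a geodesic hyperbolic space \cite[Theorem 4.1]{BS}, so $\Cay(G,A)$ is hyperbolic \cite[Theorem III.H.1.9]{BH}. By the definition of $d$, the structure $[A]$ is the least upper bound of the two given ones. Finally, $t$ is loxodromic for $A$, and the same estimate gives $d(gt^{a+n},ft^{b+n})=O(1)$ for all $n\ge0$. So $G$ fixes the attracting point of $t$.
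\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
If $G$ has no non-zero pseudocharacter, then no non-elliptic structure fixes a boundary point, and Proposition~\ref{prop:atoms} gives everything.

Otherwise let $p$ span the space of pseudocharacters, and choose $t$ with $p(t)\ne0$. By Citation~\ref{cit:busemann}, the non-elliptic structures fixing a boundary point are exactly those in $\Hyp_t(G)\cup\Hyp_{t^{-1}}(G)$. In each of them $|p|$ is bounded linearly by the word length, so each lies above $[p]$. A structure in both sets is oriented lineal, hence equal to $[p]$. Both sets are semilattices by Proposition~\ref{prop:join}, and Lemma~\ref{lem:down} shows that they are incomparable away from $[p]$.

The remaining non-elliptic structures are atoms. A structure strictly above one of them is not an atom, hence is quasi-parabolic, and this contradicts Lemma~\ref{lem:down}.
\end{proof}

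\section{A monoid with prescribed lengths}\label{sec:monoid}

From now on we fix countable semilattices $L_+,L_-$, with smallest elements $0_+,0_-$, and we put $L=L_+\sqcup L_-$. Finitely generated semilattices are finite, so we can write $L_\pm$ as an increasing union of finite subsets
\[0_\pm\in L_\pm^0\subseteq L_\pm^1\subseteq\cdots\]
closed under joins. If $L_\pm$ is finite we take $L_\pm^0=L_\pm$. For $x\in L_\pm$, let $c(x)$ be the least $k$ with $x\in L_\pm^k$.

\subsection{Lengths of words}

\begin{definition}[Length]
A \emph{length} is a function $\lambda\colon L\to\Z\cup\{-\infty\}$ such that $\lambda(0_\pm)=-\infty$, and $\lambda(x\vee y)=\max\{\lambda(x),\lambda(y)\}$ whenever $x,y$ lie in the same semilattice.
\end{definition}

We compare functions on $L$ pointwise. A pointwise supremum of lengths that is nowhere $+\infty$ is a length. So below every function $\varphi\colon L\to\Z\cup\{-\infty\}$ there is a largest length $\lfloor\varphi\rfloor$. For a length $\lambda$ we set
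\[U(\lambda)=\lfloor\lambda+c\rfloor\ge\lambda.\]
The operator $U$ is monotone, and it fixes the constant length $-\infty$.

Our alphabet has four \emph{null} letters $\lhd,\rhd,\ttq,\ttz$. It also has a letter $a_{y,i}$ for every $i\in\Z$ and every $y\in L$ that is not the largest element of its semilattice. Null letters have length $-\infty$. For $y\in L_\pm$, the length of $a_{y,i}$ takes the value $\mp i$ at every $x\in L_\pm$ with $x\not\le y$, and the value $-\infty$ at all other points of $L$. A word is \emph{null} if all its letters are. Define an automorphism $w\mapsto w^t$ of the free monoid by fixing the null letters and setting $a_{y,i}^t=a_{y,i+1}$. The words $w^{t^i}$ are the \emph{translates} of $w$. A \emph{subword} always means an occurrence of a block of consecutive letters.

\begin{definition}[Length of a word]
The length $m(w)$ of a word $w$ is defined recursively. It is the pointwise maximum of the constant $-\infty$, the lengths of the letters of $w$, and the lengths
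\[\big\lfloor\min\{m(w_1),m(w_2)\}+c\big\rfloor,\]
where $w_1,w_2$ range over pairs of disjoint non-empty subwords of $w$. We write $m_x(w)$ for its value at $x\in L$, and $|w|$ for the number of letters of $w$.
\end{definition}

By induction, $m(w)\equiv-\infty$ if and only if $w$ is null, and
\begin{equation}\label{eq:shift}
m_x(w^t)=m_x(w)\mp1\qquad\text{for }x\in L_\pm.
\end{equation}

\begin{definition}[Admissible pair]
A pair of words $(W,\gamma)$ is \emph{admissible} if $W=W_1W_2$ with $m(W_1)\ge U(m(\gamma))$ and $m(W_2)\ge U(m(\gamma))$.
\end{definition}

Note that $(W,\gamma)$ is always admissible when $\gamma$ is empty.

\begin{lemma}\label{lem:length}
Lengths of words have the following properties.
\begin{enumerate}
\item If $w'$ is a subword of $w$, then $m(w')\le m(w)$.
\item If $w$ has two disjoint subwords of length at least $\lambda$, then $m(w)\ge U(\lambda)$.
\item For all words $w,w'$ we have $m(ww')\le\max\{m(w),m(w')\}+c$.
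\item If $(W,\gamma)$ is admissible, then $m(\alpha\gamma\beta)\le m(\alpha W\beta)$ for all words $\alpha,\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two items are immediate. For (iii), observe that of two disjoint subwords of $ww'$, at least one lies within $w$ or within $w'$.

For (iv), we may assume that $\alpha\beta$ is non-empty. To each non-empty subword $v$ of $\alpha\gamma\beta$ not contained in $\gamma$, we assign a subword $\hat v$ of $\alpha W_1W_2\beta$:
\begin{itemize}
\item if $v$ lies within $\alpha$ or within $\beta$, then $\hat v=v$;
\item if $v$ meets $\alpha$ and $\gamma$ but not $\beta$, then $\hat v=(v\cap\alpha)W_1$;
\item if $v$ meets $\gamma$ and $\beta$ but not $\alpha$, then $\hat v=W_2(v\cap\beta)$;
\item if $v$ meets both $\alpha$ and $\beta$, then $\hat v=(v\cap\alpha)W_1W_2(v\cap\beta)$.
\end{itemize}
This assignment preserves inclusion and disjointness. If $v$ meets $\gamma$, then $\hat v$ contains $W_1$ or $W_2$, so $m(\hat v)\ge U(m(\gamma))$.

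We prove $m(v)\le m(\hat v)$ by induction on $|v|$. A letter of $v$ either survives in $\hat v$, or lies in $\gamma$ and has length at most $m(\gamma)\le m(\hat v)$. Consider disjoint non-empty subwords $v_1,v_2$ of $v$. If one of them lies in $\gamma$, then the pair contributes at most $U(m(\gamma))\le m(\hat v)$ to $m(v)$. Otherwise $\hat v_1,\hat v_2$ are disjoint subwords of $\hat v$, and by induction they contribute at least as much to $m(\hat v)$ as $v_1,v_2$ contribute to $m(v)$. Taking $v=\alpha\gamma\beta$ finishes the proof.
\end{proof}

\subsection{The rewriting system}

Choose a sequence $(W^{(j)},\gamma^{(j)})_{j\ge1}$ of admissible pairs with $|\gamma^{(j)}|\le j$, in which every admissible pair occurs infinitely often. For a word $X$, define
\[
f_j(X)=\begin{cases}(\gamma^{(j)})^{t^i}&\text{if }X=(W^{(j)})^{t^i}\text{ for some }i\in\Z,\\ \text{the empty word}&\text{otherwise.}\end{cases}
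\]
This is well defined. Indeed, $i$ is unique unless $W^{(j)}$ is null, and in that case $\gamma^{(j)}$ is null too. Put
\[u_j=\lhd\,\ttq^j\ttz,\qquad v_j=\ttz\,\ttq^j\rhd.\]
By induction on $j$, the \emph{rules of level $j$} are
\[u_jXv_j\longrightarrow f_j(X),\]
where $X$ ranges over the words containing neither $\ttq^j$ nor the left-hand side of a rule of lower level. Let $\M$ be the monoid presented by all these rules. The set of rules is $t$-invariant, so $t$ acts on $\M$. A word is \emph{reduced} if no rule applies to it.

\begin{lemma}\label{lem:confluent}
Every element of $\M$ is represented by a unique reduced word.
\end{lemma}

\begin{proof}
Each rule decreases the number of letters, and is determined by its left-hand side. By Newman's lemma, it suffices to show that overlapping occurrences of left-hand sides $Y=u_jXv_j$ and $Y'=u_iX'v_i$ coincide. Say $i\le j$. Call the blocks $\ttq^j$ in $u_j$ and $v_j$ the \emph{long runs} of $Y$. They are the only occurrences of $\ttq^j$ in $Y$.

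The word $Y'$ begins with $\lhd$ and ends with $\rhd$. So if it misses both long runs of $Y$, then it lies within $X$, which the definition of the rules forbids. If it meets a long run, then it contains that run and the two adjacent letters. This forces $i=j$, and the run is a long run of $Y'$ as well. The first long run of a left-hand side is preceded by $\lhd$ and the second by $\ttz$. So the common run is the first in both words or the second in both. As $X$ and $X'$ do not contain $\ttq^j$, the other long run is also common, and the occurrences coincide.
\end{proof}

We identify elements of $\M$ with reduced words, so that $m$ is defined on $\M$. A \emph{separator} for a finite set of reduced words is a word $s=\ttz\ttq^M\ttz$, where $M\geq 1$ is such that none of them contains $\ttq^M$. It is then also a separator for their translates.

\begin{proposition}\label{prop:monoid}
The monoid $\M$ has the following properties.
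\begin{enumerate}
\item For $w,w'\in\M$, the product in $\M$ satisfies $m(ww')\le\max\{m(w),m(w')\}+c$.
\item If $s$ is a separator for $w_1,\dots,w_n$, then the word $w_1sw_2s\cdots sw_n$ is reduced, and given $s$ it determines $w_1,\dots,w_n$. Some of the $w_l$ may be empty.
\item Let $(W,\gamma)$ be admissible with $W$ reduced. Let $\mathcal X$ be a finite set of reduced words, none of which is a translate of $W$. Then there are null words $u,v$ such that in $\M$ we have $uWv=\gamma$, and $uXv=1$ for all $X\in\mathcal X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For every rule, the pair $(u_jXv_j,f_j(X))$ is admissible. So applying a rule never increases $m$, by Lemma~\ref{lem:length}(iv), and (i) follows from Lemma~\ref{lem:length}(iii).

In (ii), the occurrences of $\ttq^M$ are exactly the middle parts of the displayed separators, so the $w_l$ can be recovered. Each such occurrence is preceded by $\ttz$. Hence a left-hand side occurring in the word has level less than $M$, and does not contain $\ttq^M$. It begins with $\lhd$ and ends with $\rhd$, so it misses all the separators. It then lies within some $w_l$, which is impossible.

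For (iii), take $u=u_j$ and $v=v_j$, where $(W^{(j)},\gamma^{(j)})=(W,\gamma)$ and $j$ is so large that $\ttq^j$ occurs neither in $W$ nor in any word of $\mathcal X$.
\end{proof}

\section{The groups}\label{sec:groups}

\subsection{Construction}

Let $\Lv$ be the Leavitt algebra over $\mathbb F_2$. It has generators $\sigma_0,\sigma_1,\sigma_0^*,\sigma_1^*$ and relations
\[\sigma_a^*\sigma_b=\delta_{ab},\qquad\sigma_0\sigma_0^*+\sigma_1\sigma_1^*=1.\]
It is simple \cite{Lea}, with center $\mathbb F_2$ \cite{AC}. We use the following standard features.
\begin{itemize}
\item The elements $\iota_l=\sigma_1^l\sigma_0$ and $\iota_l^*=\sigma_0^*(\sigma_1^*)^l$ satisfy $\iota_l^*\iota_{l'}=\delta_{ll'}$.
\item Each clopen subset $C$ of the Cantor set $\{0,1\}^{\mathbb N}$ defines an idempotent $e_C\in\Lv$. Thompson's group $V$ embeds in $\Lv^\times$, and conjugation by $V$ permutes these idempotents as $V$ permutes the clopen sets \cite{Bir}.
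\item The partition into the three cones $0,10,11$ gives matrix units $e_{ab}$, $1\le a,b\le3$, with $e_{11}+e_{22}+e_{33}=1$. The permutation matrices lie in $V$.
\end{itemize}

Let $I$ be the set of eventually zero points of the Cantor set. The group $V$ acts on $I$, transitively on $n$-tuples of distinct points for every $n$. Let $D$ be the direct sum of $\kappa$ copies of $D_\infty$, and let $P=V\times D$ act on $I$ through $V$. Let
\[B=\bigotimes_{i\in I}\Lv\]
be the union of the finite tensor products. It is a simple ring, being a directed union of tensor products of central simple algebras. Finally, let $S=B[\M]$ be the monoid ring. The group $P$ acts on $S$ by permuting the tensor factors, and $t$ acts on $S$ through $\M$. These actions commute, and we define
\[N=S^\times\rtimes P,\qquad G=N\rtimes\langle t\rangle.\]
The group $G$ is countable, and $D$ is a direct factor of it.

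For $r=\sum_wb_ww\in S$, let $\supp r=\{w\in\M\mid b_w\ne0\}$, and let $m(r)$ be the pointwise maximum of the lengths $m(w)$ over $w\in\supp r$, with $m(0)\equiv-\infty$. This is a length satisfying \eqref{eq:shift}, and Proposition~\ref{prop:monoid}(i) gives
\begin{equation}\label{eq:ring}
m(rr')\le\max\{m(r),m(r')\}+c.
\end{equation}
The elements with $m(r)\equiv-\infty$ form a subring $S_0\supseteq B$, which $t$ fixes pointwise. So $t$ centralizes the subgroup
\[Z=S_0^\times\rtimes P\le N.\]

Call $i\in I$ \emph{fresh} for $r\in S$ if $r$ can be written without using the $i$th tensor factor. In that case $r$ commutes with this factor. All but finitely many $i$ are fresh for a given $r$. For such an $i$, and for $a\neq b$, put
\[E^i_{ab}(r)=1+re_{ab}\in S^\times,\]
where the matrix units are taken in the $i$th factor. These elements have order at most $2$, and for fixed $i$ and $r$ they are conjugate under the copy $V_i\le Z$ of $V$ in that factor. For distinct $a,b,d$ we have
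\begin{equation}\label{eq:steinberg}
E^i_{ab}(r)E^i_{ab}(r')=E^i_{ab}(r+r'),\qquad[E^i_{ab}(r),E^i_{bd}(r')]=E^i_{ad}(rr').
\end{equation}

\begin{lemma}[Swindle]\label{lem:swindle}
Let $g\in S^\times$, and let $i$ be fresh for $g$ and $g^{-1}$. Then $g$ is a product of four commuting $V_i$-conjugates of
\[\hat g=ge_{11}+g^{-1}e_{22}+e_{33}=E^i_{12}(g)E^i_{21}(g^{-1})E^i_{12}(g)\,E^i_{12}(1)E^i_{21}(1)E^i_{12}(1).\]
\end{lemma}

\begin{proof}
The displayed identity is a direct computation in characteristic $2$. For a clopen set $C$, put $g_C=ge_C+1-e_C$, using the $i$th factor. These elements commute with each other. The group $V$ is transitive on ordered partitions of the Cantor set into three non-empty clopen sets. So $g_Cg_{C'}^{-1}$ is a $V_i$-conjugate of $\hat g$ whenever $C,C'$ are disjoint, non-empty and have non-empty complement.

Given a proper non-empty clopen set $C$, choose disjoint non-empty clopen sets $C',C''$ outside $C$ that do not exhaust its complement. Then
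\[g_C=(g_{C\cup C'}\,g_{C''}^{-1})(g_{C''}\,g_{C'}^{-1})\]
is a product of two such conjugates. Finally, $g$ is the product of $g_C$ and the corresponding element for the complement of $C$.
\end{proof}

\begin{proposition}\label{prop:fg}
If $\kappa$ is finite, then $G$ is finitely generated.
\end{proposition}

\begin{proof}
For $y\in L_\pm$, the pair $(a_{0_\pm,0}^4,\,a_{y,0})$ is admissible by Lemma~\ref{lem:length}(ii). So by Proposition~\ref{prop:monoid}(iii), the monoid $\M$ is generated by the null letters and the translates of the letters $a_{0_\pm,0}$, of which there are at most two.

Fix distinct $i_0,i_1\in I$. Let $G_0$ be generated by $t$, $P$, $V_{i_0}$ and the elements $E^{i_0}_{ab}(r)$, where $r$ is $1$, a null letter, a letter $a_{0_\pm,0}$, or one of the four generators of the $i_1$th tensor factor. This group is finitely generated, because $V$ and $P$ are. Conjugating by $\langle t\rangle$ and by the $2$-transitive group $P$, and using \eqref{eq:steinberg}, we see that $G_0$ contains every $V_i$ and every $E^i_{ab}(r)$ with $i$ fresh for $r$. By Lemma~\ref{lem:swindle}, $G_0=G$.
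\end{proof}

\subsection{Reduction to confining subsets}

\begin{lemma}\label{lem:nolox}
In any action of $G$ on a hyperbolic space, no element of $S^\times$ is loxodromic.
\end{lemma}

\begin{proof}
Suppose that $g\in S^\times$ is loxodromic. Its centralizer fixes the attracting point of $g$, and so carries a pseudocharacter $p$ with $p(g)\ne0$. In the notation of Lemma~\ref{lem:swindle}, this centralizer contains $V_i$ and all the $g_C$. We have $\hat g=g_Cg_{C'}^{-1}$, where $g_C$ and $g_{C'}$ commute and are conjugate under $V_i$. So $p(\hat g)=0$, and then $p(g)=4p(\hat g)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:reduction}
The non-elliptic structures on $G$ are the elements of $\Conf_t(G)\cup\Conf_{t^{-1}}(G)$, together with exactly $\kappa$ non-oriented lineal structures.
\end{proposition}

\begin{proof}
Consider a cobounded action with unbounded orbits and base point $o$. In the $j$th copy of $D_\infty$ in $D$, let $\theta_j$ be a generating translation and $\rho_j$ a reflection.

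Suppose first that some $\theta_j$ is loxodromic, and write $G=G_j\times\langle\theta_j,\rho_j\rangle$. Since $\langle\theta_j\rangle$ is normal, the action is lineal. The group $G_j$ fixes both limit points, and $\rho_j$ swaps them. Conjugation by $\rho_j$ therefore negates the Busemann pseudocharacter on $G_j$. But $\rho_j$ centralizes $G_j$, so this pseudocharacter vanishes, and $G_j$ has bounded orbits. Our structure is thus pulled back from the standard action of the $j$th copy of $D_\infty$ on the line. These $\kappa$ structures are distinct and non-oriented.

Now suppose that no $\theta_j$ is loxodromic. Stable translation length is subadditive on commuting elements, so $D$ has no loxodromic elements. The group $V$ has no loxodromic elements in any hyperbolic action \cite{Gen,NL}, so $P$ has none.

We claim that $N$ has none either. If $S^\times$ has bounded orbits, this holds because $(g\pi)^n\in S^\times\pi^n$ for $g\in S^\times$ and $\pi\in P$. Otherwise, by Lemma~\ref{lem:nolox} and Citation~\ref{cit:types}, the normal subgroup $S^\times$ has a unique limit point, which $G$ fixes. The Busemann pseudocharacter vanishes on $S^\times$ and on $P$. It is thus bounded on $N=S^\times P$, and so vanishes there. This proves the claim.

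Next, $G$ fixes a boundary point. If $N$ has unbounded orbits, take its unique limit point. If $N$ has bounded orbits, then $t$ is loxodromic because some element of $G$ is, and the identity $gt^no=t^ng^{t^n}o$ for $g\in N$ shows that $N$ fixes both endpoints of $t$. In either case the Busemann pseudocharacter is non-zero and vanishes on $N$, so Citation~\ref{cit:confining} applies.
\end{proof}

\section{The confining subsets}\label{sec:confining}

In this section we prove that $\Conf_t(G)\cong L_+$. The proof that $\Conf_{t^{-1}}(G)\cong L_-$ is the same, with $t$ replaced by $t^{-1}$ and the roles of $L_+$ and $L_-$ exchanged.

\subsection{The prescribed subsets}

For $g\in S^\times$, $\pi\in P$ and $x\in L_+$, put
\[\|g\pi\|_x=\max\{m_x(g),m_x(g^{-1})\},\qquad Q_x=\{f\in N\mid\|f\|_x\le0\}.\]

\begin{proposition}\label{prop:embed}
Each $Q_x$ is $t$-confining, and $x\mapsto Q_x$ induces an order embedding $L_+\to\Conf_t(G)$.
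\end{proposition}

\begin{proof}
The action of $P$ preserves $m$. So $\|\cdot\|_x$ is invariant under inversion, and by \eqref{eq:shift} and \eqref{eq:ring} it satisfies
\[\|f^t\|_x=\|f\|_x-1,\qquad\|ff'\|_x\le\max\{\|f\|_x,\|f'\|_x\}+c(x).\]
Hence $Q_x$ is $t$-confining. If $x\le y$ then $Q_y\subseteq Q_x$. If $x\not\le y$, then the elements $E^i_{12}(a_{y,-n})$ all lie in $Q_y$, and have $\|\cdot\|_x=n$. So no conjugate $Q_y^{t^k}$ lies in $Q_x$. We conclude by Citation~\ref{cit:confining}.
\end{proof}

\subsection{Heights}

It remains to prove surjectivity. Fix a $t$-confining subset $Q$. We write $\alpha\lesssim\beta$ to mean $\alpha\le\beta+C$, for a finite constant $C$ that depends only on $Q$. In particular $\alpha\lesssim-\infty$ means $\alpha=-\infty$. Define the \emph{height} of $f\in N$ by
\[\eta(f)=\inf\{n\in\Z\mid f^{t^n}\in Q\}\in\Z\cup\{-\infty\}.\]
The definition of a confining subset gives $Q=\{\eta\le0\}$ and
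\[\eta(f^{-1})=\eta(f),\qquad\eta(f^t)=\eta(f)-1,\qquad\eta(ff')\lesssim\max\{\eta(f),\eta(f')\}.\]
Since $t$ centralizes $Z$, we have $\eta\equiv-\infty$ on $Z$; compare \cite[Proposition 2.24]{BFZ}. So multiplying or conjugating by an element of $Z$ changes $\eta$ by a uniformly bounded amount.

We transfer heights to the ring by setting
\[h(r)=\sup\{\eta(E^i_{12}(r))\mid i\text{ fresh for }r\}.\]
For a given $r$, all the elements $E^i_{ab}(r)$ are conjugate under $Z$, since $P$ is highly transitive on $I$. So each of their heights agrees with $h(r)$ up to a uniformly bounded error. Using \eqref{eq:steinberg}, we obtain
\begin{equation}\label{eq:h}
h(r+r'),\ h(rr')\lesssim\max\{h(r),h(r')\},\qquad h(r^t)=h(r)-1,\qquad h|_{S_0}\equiv-\infty.
\end{equation}
The next three results use only \eqref{eq:h}. The first shows that $h$ depends on only finitely many of the functions $m_x$.

\begin{lemma}[Domination]\label{lem:dominate}
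There is $k\ge0$, depending only on $Q$, with the following property. If $w\in\M$ and $r\in S$ satisfy $m_x(r)\le m_x(w)$ for all $x\in L_+^k$, then $h(r)\lesssim h(w)$.
\end{lemma}

\begin{proof}
By \eqref{eq:h}, there is an integer $K\ge 0$ such that the height of a product of $34$ elements of $S$ exceeds the largest height of a factor by at most $K$. Take $k=K+1$.

Write $r=\sum_lb_lw_l$, where the $w_l$ are the words in $\supp r$, and let $s$ be a separator for $w$ and all the $w_l$. Put
\[X_l=w\,s\,w_l^{t^k}s,\qquad\lambda_l=m(X_l).\]
We claim that $m(w_l)\le\lambda_l+c$. There are three cases.
\begin{itemize}
\item If $x\in L_+^k$, then $m_x(w_l)\le m_x(w)\le\lambda_l(x)$.
\item If $x\in L_+\setminus L_+^k$, then $c(x)>k$, so $m_x(w_l)=m_x(w_l^{t^k})+k\le\lambda_l(x)+c(x)$.
\item If $x\in L_-$, then $m_x(w_l)\le m_x(w_l^{t^k})\le\lambda_l(x)$.
\end{itemize}
As $m(w_l)$ is a length, the claim gives $m(w_l)\le U(\lambda_l)$. Two applications of Lemma~\ref{lem:length}(ii) now give
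\[m(X_l^4)\ge U(U(\lambda_l))\ge U(m(w_l)).\]
So $(X_l^8,w_l)$ is admissible. By Proposition~\ref{prop:monoid}, the word $X_l^8$ is reduced, and there are null words $u_{(l)},v_{(l)}$ with $u_{(l)}X_l^8v_{(l)}=w_l$ in $\M$.

We apply all these relations at once. Take the elements $\iota_l$ in any one tensor factor, and put $\Delta=\sum_l\iota_lw_l\iota_l^*$. Words commute with $B$, and $\iota_l^*\iota_{l'}=\delta_{ll'}$. Therefore
\[\Delta=\Big(\sum_l\iota_lu_{(l)}\iota_l^*\Big)\big(w\,s\,\Delta^{t^k}s\big)^8\Big(\sum_l\iota_lv_{(l)}\iota_l^*\Big).\]
The right-hand side is a product of $34$ factors, each equal to $w$, to $\Delta^{t^k}$, or to an element of $S_0$. Hence
\[h(\Delta)\le\max\{h(w),\,h(\Delta)-k\}+K.\]
Since $k>K$, this forces $h(\Delta)\le h(w)+K$. Finally, $r=\big(\sum_lb_l\iota_l^*\big)\Delta\big(\sum_l\iota_l\big)$, so $h(r)\lesssim h(\Delta)$.
\end{proof}

\begin{lemma}[Extraction]\label{lem:extract}
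If $r\in S$ and $w\in\supp r$, then $h(w)\lesssim h(r)$.
\end{lemma}

\begin{proof}
We may assume that $w$ is not null, so that the alphabet contains a non-null letter $a$. Let $b\ne0$ be the coefficient of $w$ in $r$. Since $B$ is simple, there are $\alpha_l,\beta_l\in B$ with $\sum_l\alpha_lb\beta_l=1$. Taking the $\iota_l$ in a factor that is fresh for $r$, put
\[r'=\sum_l\alpha_lr\beta_l=\Big(\sum_l\alpha_l\iota_l^*\Big)\,r\,\Big(\sum_l\iota_l\beta_l\Big).\]
Then $h(r')\lesssim h(r)$, and $w$ has coefficient $1$ in $r'$.

Let $s$ be a separator for $\supp r'$, and consider the element $as(r's)^4$. By Proposition~\ref{prop:monoid}(ii), the word $W=as(ws)^4$ is reduced and has coefficient $1$ in this element. Every word in the support begins with $a$, so no other word in the support is a translate of $W$. The pair $(W,w)$ is admissible by Lemma~\ref{lem:length}(ii). Proposition~\ref{prop:monoid}(iii) therefore gives null words $u,v$ with
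\[u\,as(r's)^4\,v\in w+B.\]
It follows that $h(w)\lesssim\max\{h(a),h(r)\}$, with a constant that does not depend on $a$. Replacing $a$ by $a^{t^n}$ and letting $n\to\infty$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:ring}
There is $x\in L_+$ such that $m_x(r)\lesssim h(r)\lesssim m_x(r)$ for all $r\in S$.
\end{proposition}

\begin{proof}
Let $k$ be as in Lemma~\ref{lem:dominate}. Let $J$ be the set of $y\in L_+^k$ for which there is a constant $C$ with $m_y\le h+C$ on $S$. This set is finite, contains $0_+$, and is closed under joins. Let $x$ be its largest element. Then $m_x\lesssim h$.

For the other inequality, recall that $h$ and $m_y$, for $y\in L_+$, both drop by $1$ under $t$. So it suffices to show that $m_x(r)\le0$ implies $h(r)\lesssim0$. Let $m_x(r)\le 0$. For each $y\in L_+^k$ we find a word $w_y\in\M$ with
\[m_y(w_y)\ge m_y(r)\qquad\text{and}\qquad h(w_y)\lesssim0.\]
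If $m_y(r)=-\infty$, take the empty word. Otherwise $y\neq0_+$, and there are two cases. If $y\le x$, then $m_y(r)\le0$, and the fixed letter $a_{0_+,0}$ will do. If $y\not\le x$, then $y\notin J$. After applying a power of $t$ to a suitable element, we obtain $r_y\in S$ with $h(r_y)\le0$ and $m_y(r_y)\ge m_y(r)$. Choose $w_y\in\supp r_y$ with $m_y(w_y)=m_y(r_y)$. Then $h(w_y)\lesssim0$ by Lemma~\ref{lem:extract}.

Let $w$ be the concatenation of the words $w_y$, with a separator between consecutive ones. It is reduced, and $m_y(w)\ge m_y(r)$ for all $y\in L_+^k$. The number of factors depends only on $Q$, so $h(w)\lesssim0$. By Lemma~\ref{lem:dominate}, $h(r)\lesssim0$.
\end{proof}

\begin{theorem}\label{thm:conf}
The embedding $L_+\to\Conf_t(G)$ of Proposition~\ref{prop:embed} is an isomorphism.
\end{theorem}

\begin{proof}
Given $Q$, let $x$ be as in Proposition~\ref{prop:ring}. We show that $\|f\|_x\lesssim\eta(f)\lesssim\|f\|_x$ for all $f\in N$. Then each of $Q$ and $Q_x$ contains a conjugate of the other by a power of $t$, so they define the same structure. Since $P\le Z$, it is enough to treat $f=g\in S^\times$. Let $i$ be fresh for $g$ and $g^{-1}$.

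By Lemma~\ref{lem:swindle}, $g$ is a product of boundedly many elements of $Z$ and elements $E^i_{ab}(g^{\pm1})$. Hence
\[\eta(g)\lesssim\max\{h(g),h(g^{-1})\}\lesssim\|g\|_x.\]

Conversely, write $g=\sum_wb_ww$ and $g^{-1}=\sum_{w'}b'_{w'}w'$, and let $s$ be a separator for both supports. We have $E^i_{12}(s)\in Z$ and $gE^i_{12}(s)g^{-1}=E^i_{12}(gsg^{-1})$. Therefore
\[m_x(gsg^{-1})\lesssim h(gsg^{-1})\lesssim\eta(g).\]
By Proposition~\ref{prop:monoid}(ii), the words $wsw'$ are reduced and pairwise distinct, and the coefficient of $wsw'$ in $gsg^{-1}$ is $b_wb'_{w'}$. If $w\in\supp g$, then $b_wg^{-1}\ne0$ because $g^{-1}$ is a unit, so $b_wb'_{w'}\ne0$ for some $w'$. Thus $w$ is a subword of a word in $\supp(gsg^{-1})$. The same holds for each $w'\in\supp g^{-1}$, since $gb'_{w'}\ne0$. By Lemma~\ref{lem:length}(i),
\[\|g\|_x\le m_x(gsg^{-1})\lesssim\eta(g).\qedhere\]
\end{proof}

\subsection{Proofs of the main results}

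\begin{proof}[Proof of Theorem~\ref{thm:realize}]
By Theorem~\ref{thm:conf} and its counterpart for $t^{-1}$, we have $\Conf_{t^{\pm1}}(G)\cong L_\pm$. Proposition~\ref{prop:reduction} lists all the other structures, and in particular $\Hyp(G)$ is countable. So Theorem~\ref{thm:global} applies, and in its proof the two semilattices are $\Hyp_{t^{\pm1}}(G)=\Conf_{t^{\pm1}}(G)$. Hence $\Hyp(G)\cong\Y(L_+,L_-,\kappa)$. Finite generation is Proposition~\ref{prop:fg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One direction is Theorem~\ref{thm:realize}. For the other, suppose that $\Hyp(G)$ is countable with more than one element. If there is an oriented lineal structure, then Theorem~\ref{thm:global} gives the stated form. If there is none, then all non-elliptic structures are maximal atoms. We take $L_+$ and $L_-$ to be single points, both identified with one of these atoms.
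\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
A finite semilattice is a lattice, and the trivial group realizes the one-point poset. So only the statement about trees remains. If $L_+$ and $L_-$ are finite then $c\equiv0$, and each $Q_x$ is a subgroup. Confining subgroups give actions on Bass--Serre trees by \cite[Proposition 2.15]{BFZ}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conf}]
Necessity is \cite[Proposition 2.9]{BFZ}, and sufficiency is Theorem~\ref{thm:realize} with $\kappa=0$. For an example that is not a lattice, take a chain $x_0<x_1<x_2<\cdots$, two incomparable elements $y,y'$ above all the $x_n$, and a largest element. This is a semilattice in which $y$ and $y'$ have no meet.
\end{proof}

\section{Questions}\label{sec:questions}

We end with three questions that our methods leave open.

\begin{question}
Is every finite poset of hyperbolic structures realized by a finitely presented group?
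\end{question}

\begin{question}
Can $\Y(L_+,L_-,\aleph_0)$ be realized by a finitely generated group? The isolated points in our examples come from the direct factor $D$, which is not finitely generated when $\kappa=\aleph_0$.
\end{question}

\begin{question}
Which semilattices of cardinality $2^{\aleph_0}$ occur as $\Conf_t(G)$ for a countable group $G$? The semilattice attached to Thompson's group $F$ in \cite{BFZ} is one of them. Our construction relies on the finiteness of the sets $L_\pm^k$, and does not reach this case.
\end{question}

\end{document}
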